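\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\esssup}{esssup}
\newcommand{\hn}[1]{[\![#1]\!]}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Rp}{\mathcal{R}^{\bot}}
\allowdisplaybreaks

\begin{document}
\title[A short proof of non-uniqueness in law for the QG equations]{A short proof of non-uniqueness in law for the surface quasi-geostrophic equations with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yamazaki's theorem that the momentum surface quasi-geostrophic equations with additive noise and dissipation of order less than $\frac32$ have H\"older continuous solutions that violate the energy inequality and are not unique in law. We measure the error by the $\ell^{1}$-norm of its Fourier coefficients, and cancel it by a large steady wave plus a correction that is a scalar multiple of a linear function of the error. The iteration has one large parameter and one inductive inequality. It is path-wise and global in time, so that martingale solutions need not be extended beyond a stopping time.
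\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation from physics and mathematics}
The surface quasi-geostrophic (QG) equations govern the temperature on the boundary of a rapidly rotating stratified fluid \cite{HPGS95}, and they serve as a two-dimensional model of vortex stretching \cite{CMT94}. Once a random force is added, it is natural to ask whether the initial data determine at least the statistics of the flow. Yamazaki \cite{Y22} showed that for weak solutions they do not. His proof combines a long convex integration scheme with a substantial amount of theory of martingale solutions. Our aim is to derive his theorems, with no loss in the hypotheses or the conclusions, from elementary manipulations of Fourier series.

\subsection{Previous works}
Let $\mathbb{T}^{2} \triangleq (\mathbb{R}/2\pi\mathbb{Z})^{2}$, $x^{\bot} \triangleq (-x_{2},x_{1})$, $\Lambda \triangleq (-\Delta)^{1/2}$, and $\Rp \triangleq \nabla^{\bot}\Lambda^{-1}$. The QG equations for a mean-zero temperature $\theta$ read
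\begin{equation}\label{QG}
\partial_{t}\theta + u\cdot\nabla\theta + \Lambda^{\gamma}\theta = 0, \qquad u = \Rp\theta.
\end{equation}
Global weak solutions were obtained by Resnick \cite{R95} and Marchand \cite{M08} thanks to a cancellation in the nonlinear term. Buckmaster, Shkoller, and Vicol \cite{BSV19} proved non-uniqueness by convex integration on the equation of the momentum $v \triangleq \Lambda^{-1}u$. Cheng, Kwon, and Li \cite{CKL21} then found a much shorter scheme for steady solutions, with $f \triangleq \Lambda^{-1}\theta$ as the unknown.

Both schemes have stochastic versions. Yamazaki \cite{Y22} combined \cite{BSV19} with the strategy that Hofmanov\'a, Zhu, and Zhu \cite{HZZ19} had devised for the Navier-Stokes equations, and Walker and Yamazaki \cite{WY24} went on to prescribe the energy. The scheme of \cite{CKL21} was adapted to spatial white noise by Hofmanov\'a, Zhu, and Zhu \cite{HZZ22}, and to space-time white noise by Hofmanov\'a, Luo, Zhu, and Zhu \cite{HLZZ23}. Bechtold, Lange, and Wichmann \cite{BLW23} treated general additive noise and obtained solutions that are bounded linearly by the noise. The solutions in \cite{HLZZ23, BLW23} are global and probabilistically strong. These two works are the closest to ours, and they offer the simplest route to non-uniqueness in law of which we are aware.

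For other equations, non-uniqueness has been proven directly on the Fourier side, by letting pairs of high frequencies generate prescribed low frequencies; see Christ \cite{C05} and Lemari\'e-Rieusset \cite{L24}. Gismondi, Ma, Pathak, and Radu \cite{GMPR26} measure the error of a convex integration scheme in a weighted Wiener norm.

\section{Statement of main results and new ideas to overcome difficulty}
\subsection{Statement of main results}
The system under study is
\begin{equation}\label{SQG}
dv + [(\Lambda v\cdot\nabla)v - (\nabla v)^{T}\cdot\Lambda v + \nabla p + \Lambda^{\gamma}v]\,dt = dB, \qquad \nabla\cdot v = 0.
\end{equation}
Here $B$ is a mean-zero, divergence-free $GG^{\ast}$-Wiener process on a probability space $(\Omega,\mathcal{F},\PP)$, with augmented canonical filtration $(\mathcal{F}_{t})_{t\geq0}$. We assume throughout that
\begin{equation}\label{hyp}
\gamma\in\left(0,\tfrac32\right) \quad\text{and}\quad \Tr((-\Delta)^{2+\sigma}GG^{\ast})<\infty \ \text{ for some } \sigma>0.
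\end{equation}
Weak and martingale solutions are understood as in \cite{Y22}; see Definitions \ref{def weak}--\ref{def mart}.

\begin{theorem}\label{thm 1}
Assume \eqref{hyp}. There is $\iota\in(0,\frac12-\frac{\gamma}{3})$, depending only on $\gamma$, with the following property. For all $T>0$, $K>1$, and $\kappa\in(0,1)$, one can find a $\PP$-a.s. positive stopping time $\mathfrak{t}$ with $\PP(\{\mathfrak{t}\geq T\})>\kappa$, and an $(\mathcal{F}_{t})_{t\geq0}$-adapted weak solution $v$ of \eqref{SQG} on $[0,\infty)$ with the deterministic initial data $v^{\mathrm{in}}=0$, such that
\begin{equation}\label{regularity}
\esssup_{\omega\in\Omega}\lVert v(\omega)\rVert_{C_{\mathfrak{t}}C_{x}^{1/2+\iota}} + \esssup_{\omega\in\Omega}\lVert v(\omega)\rVert_{C_{\mathfrak{t}}^{\eta}C_{x}}<\infty \qquad \forall\ \eta\in\left(0,\tfrac13\right]
\end{equation}
and
\begin{equation}\label{growth}
\lVert v(T)\rVert_{\dot{H}^{1/2}} > K\left[\lVert v^{\mathrm{in}}\rVert_{\dot{H}^{1/2}}+\sqrt{T\Tr((-\Delta)^{1/2}GG^{\ast})}\right] \quad\text{on } \{\mathfrak{t}\geq T\}.
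\end{equation}
\end{theorem}

\begin{theorem}\label{thm 2}
Assume \eqref{hyp}. There are martingale solutions $P_{a}$, $a\in\mathbb{R}$, of \eqref{SQG} on $[0,\infty)$, all starting from zero, whose restrictions to $[0,T]$ are pairwise distinct for every $T>0$. In particular, uniqueness in law fails on $[0,\infty)$ and on every $[0,T]$.
\end{theorem}

These statements contain \cite[Theorems 2.1--2.2]{Y22}, in which $\gamma$ is called $\gamma_{1}$ and the exponent $2+\sigma$ in \eqref{hyp} is replaced by the larger $4-\frac{\gamma}{2}+2\sigma$.

\subsection{Difficulties and new ideas to overcome them}
The proof in \cite{Y22} uses flow maps, a transported stress, material derivative estimates, and a geometric lemma. The works based on \cite{CKL21} dispense with the first three. The following sources of length are left.
\begin{enumerate}[label=(\Alph*)]
\item The error is measured in $L^{\infty}$, where singular integrals are unbounded. This calls for Littlewood-Paley theory and kernel estimates for bilinear multipliers, and it causes logarithmic losses.
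\item The amplitudes are point-wise square roots of functions of the error. They must be truncated in frequency, and their self-interaction must be expanded into a main term and a list of remainders (see \cite[Section 3]{CKL21}).
\item The noise enters through a stochastic convolution, which is added scale by scale, and the approximate solution is mollified at every step. Both operations create commutator errors, and several sequences of parameters must be balanced against each other.
\end{enumerate}
In addition, \cite{Y22} constructs its solution only up to a stopping time. Non-uniqueness in law then requires the existence, stability, measurable selection, and gluing of martingale solutions.

We proceed as follows.
\begin{enumerate}[label=(\Alph*)]
\item We work in the Wiener algebra, where a multiplier is estimated by the size of its symbol. The nonlinear term becomes a bilinear map $Q$ whose symbol obeys a one-line bound (Lemma \ref{lem Q}).
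\item We cancel an error $q$ by a perturbation of the form $\rho\phi+\rho^{-1}Sq$. Here $\rho$ is a number, $\phi$ is a wave with $Q(\phi,\phi)=0$, and $S$ is a \emph{linear} operator such that $2Q(\phi,Sq)\approx-q$. The self-interaction $\rho^{-2}Q(Sq,Sq)$ is never computed: it is at most $\frac18\lVert q\rVert$ as soon as $\rho^{2}$ is a large multiple of $\lVert q\rVert$ (Lemma \ref{lem root}).
\item We put $B$ itself, untruncated, into the first approximation, and we mollify only the new perturbation. The frequencies are $M^{n}$ and the errors decay like $4^{-n}$, where $M$ depends only on $\gamma$.
\end{enumerate}
Since the perturbation is homogeneous of degree $\frac12$ in $q$, the same iteration works for noise of any size and for all time. Different laws are then distinguished by the mean of one Fourier coefficient, which the iteration does not change.

\begin{remark}
The scalar unknown $f$, the scalar error, and the use of two wave directions of equal length come from \cite{CKL21}. Our ansatz can be viewed as the first-order Taylor polynomial of the square root used there. One-sided mollification in time is used to preserve adaptedness as in \cite{HZZ19}. Scaling the amplitude by the current norm of the error, and the resulting linear bound in terms of the noise, appear in \cite{BLW23}. Our contribution is the simplification afforded by (A)--(C). We do not optimize $\iota$ or \eqref{hyp}, and rougher noise is treated in \cite{HLZZ23, WY24}.
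\end{remark}

Section \ref{sec prelim} contains the two time-independent lemmas, and Section \ref{sec proofs} contains the iteration and the proofs of the theorems. Two routine verifications are placed in the Appendix. Apart from basic facts on Wiener processes, the only result that we quote is Kolmogorov's continuity criterion.

\section{Preliminaries}\label{sec prelim}
\subsection{Notations and assumptions}
Let $e_{k}(x)\triangleq e^{ik\cdot x}$. For mean-zero $f=\sum_{k\in\mathbb{Z}^{2}\setminus\{0\}}\hat{f}(k)e_{k}$ and $s\in\mathbb{R}$ we set
\[
\lVert f\rVert_{s}\triangleq\sum_{k\neq0}\lvert k\rvert^{s}\lvert\hat{f}(k)\rvert,
\]
and we let $A^{s}$ be the Banach space of real mean-zero $f$ for which this norm is finite. We write $\dot{H}_{\sigma}^{s}$ for the mean-zero, divergence-free vector fields with $\lVert v\rVert_{\dot{H}^{s}}\triangleq\lVert\Lambda^{s}v\rVert_{L^{2}}<\infty$. The notation $X\lesssim Y$ means $X\leq CY$ with an absolute constant $C$; any other dependence is shown by a subscript. The operator $\Rp$ has the symbol $ik^{\bot}/\lvert k\rvert$, so it is an isometry from the mean-zero scalars in $\dot{H}^{s}$ onto $\dot{H}^{s}_{\sigma}$. Moreover,
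\begin{equation}\label{embed}
\lVert\Rp f\rVert_{\dot{H}^{s}}+\lVert\Rp f\rVert_{C^{s}}\lesssim\lVert f\rVert_{s}\quad(0\leq s<1), \qquad \lVert f\rVert_{1}\lesssim_{\sigma}\lVert f\rVert_{\dot{H}^{2+\sigma}},
\end{equation}
by the triangle and the Cauchy-Schwarz inequalities, respectively.

Functions of $t\geq0$ that vanish at $t=0$ are extended by zero to $t<0$. Given a time horizon $T>0$, we define
\[
\lvert g\rvert_{s}\triangleq\sup_{t\leq T}\lVert g(t)\rVert_{s},\qquad
[g]_{s}\triangleq\sup_{r<t\leq T}\frac{\lVert g(t)-g(r)\rVert_{s}}{(t-r)^{1/3}},\qquad
\hn{g}\triangleq\lvert g\rvert_{1/3}+[g]_{0}.
\]
Thus $\hn{g}$ measures one third of a derivative in both space and time.

\subsection{Convex integration}
Let $Q$ be the symmetric bilinear map such that $Q(f,f)=\Lambda^{-2}(\nabla^{\bot}f\cdot\nabla\Lambda f)$. Explicitly,
\begin{equation}\label{symbol}
Q(e_{j},e_{k})=m(j,k)e_{j+k},\qquad m(j,k)\triangleq\frac{(j^{\bot}\cdot k)(\lvert j\rvert-\lvert k\rvert)}{2\lvert j+k\rvert^{2}},\qquad m(j,-j)\triangleq0.
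\end{equation}

\begin{lemma}\label{lem Q}
For $j+k\neq0$,
\begin{equation}\label{symbol bound}
\lvert m(j,k)\rvert\leq\frac{\min\{\lvert j\rvert,\lvert k\rvert\}}{2}\cdot\frac{\big\lvert\lvert j\rvert-\lvert k\rvert\big\rvert}{\lvert j+k\rvert}\leq\frac{\min\{\lvert j\rvert,\lvert k\rvert\}}{2}.
\end{equation}
Consequently, for $0\leq s\leq1$,
\begin{equation}\label{bilinear}
\lVert Q(f,g)\rVert_{0}\leq\lVert f\rVert_{1/2}\lVert g\rVert_{1/2},\qquad \lVert Q(f,g)\rVert_{s}\leq\lVert f\rVert_{1}\lVert g\rVert_{s},
\end{equation}
and for time-dependent functions,
\begin{equation}\label{bilinear time}
\hn{Q(f,g)}\leq\lvert f\rvert_{1}\hn{g}+[f]_{1}\lvert g\rvert_{0}.
\end{equation}
\end{lemma}

\begin{proof}
The identities $j^{\bot}\cdot k=j^{\bot}\cdot(j+k)=(j+k)^{\bot}\cdot k$ give \eqref{symbol bound}. For \eqref{bilinear}, we sum over $j$ and $k$, using $\min\{\lvert j\rvert,\lvert k\rvert\}\leq\lvert j\rvert^{1/2}\lvert k\rvert^{1/2}$ and
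\[
\lvert j+k\rvert^{s}\min\{\lvert j\rvert,\lvert k\rvert\}\leq2\max\{\lvert j\rvert,\lvert k\rvert\}^{s}\min\{\lvert j\rvert,\lvert k\rvert\}\leq2\lvert j\rvert\lvert k\rvert^{s}.
\]
Finally, \eqref{bilinear time} follows from bilinearity and the cases $s=0$ and $s=\frac13$ of \eqref{bilinear}.
\end{proof}

The next lemma solves $Q(W,W)=-q$ approximately. It is the heart of the proof.

\begin{lemma}\label{lem root}
For every integer $\lambda\geq1$ there is a map $\Phi_{\lambda}$, from $A^{0}$ to the real trigonometric polynomials with frequencies in $\{\lambda<\lvert k\rvert<4\lambda\}$, such that $\Phi_{\lambda}(0)=0$ and
\begin{align}
\lVert q+Q(\Phi_{\lambda}(q),\Phi_{\lambda}(q))\rVert_{0}&\leq\tfrac18\lVert q\rVert_{0}+C\lambda^{-1/3}\lVert q\rVert_{1/3},\label{root a}\\
\lVert\Phi_{\lambda}(q)-\Phi_{\lambda}(q')\rVert_{1/2}&\leq C\lVert q-q'\rVert_{0}^{1/2},\label{root b}
\end{align}
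where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
\emph{The steady wave.} Let
\[
\Gamma\triangleq\{\pm(2\lambda,\lambda),\pm(\lambda,2\lambda)\},\qquad\phi\triangleq\lambda^{-1/2}\sum_{p\in\Gamma}e_{p}.
\]
All $p\in\Gamma$ have the length $\sqrt5\lambda$. Hence $\lVert\phi\rVert_{1/2}\lesssim1$, and $Q(\phi,\phi)=0$ by \eqref{symbol}.

We compute the interaction of $\phi$ with $e_{p+k}$, where $p\in\Gamma$ and $0<\lvert k\rvert\leq\lambda$. First,
\[
m(-p,p+k)=\frac{(p^{\bot}\cdot k)(\lvert p+k\rvert-\lvert p\rvert)}{2\lvert k\rvert^{2}}\quad\text{and}\quad
0\leq\lvert p+k\rvert-\lvert p\rvert-\frac{p\cdot k}{\lvert p\rvert}\leq\frac{\lvert k\rvert^{2}}{2\lvert p\rvert},
\]
where the two inequalities follow from the Cauchy-Schwarz inequality and $\sqrt{1+x}\leq1+\frac{x}{2}$. Therefore,
\[
\lvert m(-p,p+k)-\lambda\mu_{p}(k)\rvert\leq\frac{\lvert k\rvert}{4},\qquad\text{where}\quad\mu_{p}(k)\triangleq\frac{(p^{\bot}\cdot k)(p\cdot k)}{2\lambda\lvert p\rvert\lvert k\rvert^{2}}.
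\]
Second, if $p'\in\Gamma\setminus\{-p\}$, then $\lvert p'+p+k\rvert\geq(\sqrt2-1)\lambda$ and $\big\lvert\lvert p'\rvert-\lvert p+k\rvert\big\rvert\leq\lvert k\rvert$, so that $\lvert m(p',p+k)\rvert\leq3\lvert k\rvert$ by \eqref{symbol bound}. Adding the four contributions, we obtain
\begin{equation}\label{interaction}
\lVert Q(\phi,\lambda^{-1/2}e_{p+k})-\mu_{p}(k)e_{k}\rVert_{0}\leq10\lvert k\rvert/\lambda.
\end{equation}

\emph{The linear correction.} We have $\mu_{p}(k)=\frac{\sqrt5}{4}\sin2\vartheta$, where $\vartheta$ is the angle from $p$ to $k$. The vectors $(2,1)$ and $(1,2)$ are neither parallel nor perpendicular. Thus $\Sigma(k)\triangleq\sum_{p\in\Gamma}\mu_{p}(k)^{2}$ is a positive continuous function of $k/\lvert k\rvert\in\mathbb{S}^{1}$ that does not depend on $\lambda$, and so $\Sigma(k)\gtrsim1$. Define
\[
Sq\triangleq-\lambda^{-1/2}\sum_{0<\lvert k\rvert\leq\lambda}\ \sum_{p\in\Gamma}\frac{\mu_{p}(k)}{2\Sigma(k)}\,\hat{q}(k)\,e_{p+k}.
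\]
This function is real because $\mu_{-p}(-k)=\mu_{p}(k)$. Its frequencies have lengths between $(\sqrt5-1)\lambda$ and $(\sqrt5+1)\lambda$, and $\lVert Sq\rVert_{1/2}\leq C_{0}\lVert q\rVert_{0}$ for an absolute constant $C_{0}>0$. By \eqref{interaction},
\begin{equation}\label{linear inverse}
\lVert q+2Q(\phi,Sq)\rVert_{0}\lesssim\sum_{0<\lvert k\rvert\leq\lambda}\frac{\lvert k\rvert}{\lambda}\lvert\hat{q}(k)\rvert+\sum_{\lvert k\rvert>\lambda}\lvert\hat{q}(k)\rvert\leq\lambda^{-1/3}\lVert q\rVert_{1/3}.
\end{equation}

\emph{The map $\Phi_{\lambda}$.} We set $\Phi_{\lambda}(0)\triangleq0$ and, for $q\neq0$,
\[
\Phi_{\lambda}(q)\triangleq\rho\phi+\rho^{-1}Sq,\qquad\rho\triangleq3C_{0}\lVert q\rVert_{0}^{1/2}.
\]
Then $Q(\Phi_{\lambda}(q),\Phi_{\lambda}(q))=2Q(\phi,Sq)+\rho^{-2}Q(Sq,Sq)$. By \eqref{bilinear}, the last term has $A^{0}$-norm at most $\frac19\lVert q\rVert_{0}$, so \eqref{root a} follows from \eqref{linear inverse}.

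For \eqref{root b}, put $r\triangleq\lVert q\rVert_{0}$, $r'\triangleq\lVert q'\rVert_{0}$, and $d\triangleq\lVert q-q'\rVert_{0}$. The claim is clear if $q$ or $q'$ is zero, so assume $r\geq r'>0$. Then $\sqrt{r}-\sqrt{r'}\leq\sqrt{d}$ and $d\leq2r$, whence
\[
\left\lVert\frac{q}{\sqrt{r}}-\frac{q'}{\sqrt{r'}}\right\rVert_{0}\leq\frac{d}{\sqrt{r}}+\frac{\sqrt{r'}}{\sqrt{r}}\,(\sqrt{r}-\sqrt{r'})\leq3\sqrt{d}.
\]
Together with the bounds on $\phi$ and $S$, these inequalities give \eqref{root b}.
\end{proof}

\section{Proofs of Theorems \ref{thm 1}--\ref{thm 2}}\label{sec proofs}
A \emph{test field} is a smooth, mean-zero, divergence-free vector field $\psi$. The nonlinear term of \eqref{SQG}, tested against $\psi$, is defined for $v\in\dot{H}_{\sigma}^{1/2}$ by
\[
\mathcal{N}_{\psi}(v)\triangleq\sum_{i,j=1}^{2}\Big(-\langle\Lambda v_{i},v_{j}\partial_{i}\psi_{j}\rangle+\frac12\langle\partial_{i}v_{j},[\Lambda,\psi_{i}]v_{j}\rangle\Big),
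\]
where $\langle\cdot,\cdot\rangle$ is the duality pairing that extends the $L^{2}$-inner product (see Subsection \ref{app weak}). For a path $\xi$ we write
\[
X_{t}^{\psi}(\xi)\triangleq\langle\xi(t)-\xi(0),\psi\rangle+\int_{0}^{t}\big(\mathcal{N}_{\psi}(\xi(r))+\langle\xi(r),\Lambda^{\gamma}\psi\rangle\big)\,dr.
\]
The path space is $\Omega_{0}\triangleq C([0,\infty);(\dot{H}_{\sigma}^{4})^{\ast})\cap L^{\infty}_{\mathrm{loc}}([0,\infty);\dot{H}_{\sigma}^{1/2})$, with the canonical process $\xi$ and the right-continuous canonical filtration $(\mathcal{B}_{t})_{t\geq0}$.

\begin{define}\label{def weak}
A process $v$ with paths in $\Omega_{0}$ is a \emph{weak solution} of \eqref{SQG} if, $\PP$-a.s., $X_{t}^{\psi}(v)=\langle B(t),\psi\rangle$ for all $t\geq0$ and all test fields $\psi$.
\end{define}

\begin{define}[{cf. \cite[Definition 4.1]{Y22}}]\label{def mart}
Given $\iota\in(0,1)$, a probability measure $P$ on $\Omega_{0}$ is a \emph{martingale solution} of \eqref{SQG} starting from $\xi^{\mathrm{in}}\in\dot{H}_{\sigma}^{1/2}$ if the following hold.
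\begin{enumerate}[label=(M\arabic*)]
\item $P(\{\xi(0)=\xi^{\mathrm{in}}\})=1$.
\item For every test field $\psi$, the process $X^{\psi}$ is a continuous square-integrable $(\mathcal{B}_{t})_{t\geq0}$-martingale under $P$, with quadratic variation $t\lVert G^{\ast}\psi\rVert^{2}$.
\item There are finite constants $C_{t,l}$, for $t\geq0$ and integers $l\geq1$, such that
\[
\EE^{P}\Big[\sup_{r\leq t}\lVert\xi(r)\rVert_{\dot{H}^{1/2}}^{2l}+\int_{0}^{t}\lVert\xi(r)\rVert_{\dot{H}^{1/2+\iota}}^{2}dr\Big]\leq C_{t,l}\big(1+\lVert\xi^{\mathrm{in}}\rVert_{\dot{H}^{1/2}}^{2l}\big).
\]
\end{enumerate}
\end{define}
The integrability condition on $G$ that \cite{Y22} includes in (M1) is automatic under \eqref{hyp}. As in \cite{Y22}, the exponent $\iota$ is the one from Theorem \ref{thm 1}.

Write $B=\Rp b$ with a mean-zero scalar Wiener process $b$. The following two facts are standard, and we prove them in the Appendix.

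\begin{lemma}\label{lem scalar}
If $f$ has paths in $C([0,\infty);A^{1/2})$ and
\begin{equation}\label{scalar}
\Lambda^{-1}(f-b)(t)+\int_{0}^{t}\big(\Lambda^{\gamma-1}f+Q(f,f)\big)(r)\,dr=0\qquad\forall\ t\geq0,
\end{equation}
then $v\triangleq\Rp f$ is a weak solution of \eqref{SQG} with $v(0)=0$.
\end{lemma}

\begin{lemma}\label{lem noise}
Let $H_{T}$ denote the seminorm $[b]_{1}$ with the horizon $T$, and let $H_{0}\triangleq0$. After a modification of $b$ on a null set, $(H_{T})_{T\geq0}$ is finite, non-decreasing, continuous, and adapted, and each $H_{T}$ has moments of all orders.
\end{lemma}

Both theorems are consequences of one path-wise statement. Let $k_{\ast}\triangleq(1,0)$.

\begin{proposition}\label{prop main}
Let $\gamma\in(0,\frac32)$. There are $\iota\in(0,\frac12-\frac{\gamma}{3})$ and a non-decreasing function $T\mapsto C_{T}$, both depending only on $\gamma$, with the following property. To every $a\in\mathbb{R}$ and every $b\in C^{1/3}_{\mathrm{loc}}([0,\infty);A^{1})$ with $b(0)=0$ one can assign a solution $f\in C([0,\infty);A^{1/2+\iota})$ of \eqref{scalar} such that, for every horizon $T>0$,
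\begin{gather}
\lvert f\rvert_{1/2+\iota}+[f]_{0}\leq C_{T}(1+\lvert a\rvert+[b]_{1}),\label{main bound}\\
\hat{f}(T,k_{\ast})=\hat{b}(T,k_{\ast})+\tfrac12aT^{2}.\label{low mode}
\end{gather}
If $b$ is an adapted process, then so is $f$.
\end{proposition}

We apply Proposition \ref{prop main} to each path of the noise, call the result $f^{a}$, and set $v^{a}\triangleq\Rp f^{a}$. By Lemmas \ref{lem scalar}--\ref{lem noise}, each $v^{a}$ is an adapted weak solution on $[0,\infty)$ that starts from zero.

\begin{proof}[Proof of Theorem \ref{thm 2} assuming Proposition \ref{prop main}]
Let $P_{a}$ be the law of $v^{a}$. Then (M1) is clear, and (M3) follows from \eqref{main bound}, \eqref{embed}, and Lemma \ref{lem noise}. The process $X_{t}^{\psi}(v^{a})=\langle B(t),\psi\rangle$ is a continuous square-integrable $(\mathcal{F}_{t})_{t\geq0}$-martingale, and its square minus $t\lVert G^{\ast}\psi\rVert^{2}$ is also a martingale. Moreover, $X_{t}^{\psi}$ is $\mathcal{B}_{t}$-measurable, and $\{v^{a}\in E\}\in\mathcal{F}_{t+}=\mathcal{F}_{t}$ for every $E\in\mathcal{B}_{t}$. Hence both martingale properties pass to $P_{a}$, which is (M2). Finally, since $b$ is centered, \eqref{low mode} gives
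\[
\EE^{P_{a}}[\hat{\xi}(T,k_{\ast})]=\tfrac{i}{2}aT^{2}k_{\ast}^{\bot}.
\]
Thus, for every $T>0$, the law of $\xi(T)$ under $P_{a}$ determines $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1} assuming Proposition \ref{prop main}]
Choose $L>0$ with $\PP(\{H_{T}<L\})>\kappa$, and let
\[
\mathfrak{t}\triangleq T\wedge\inf\{t\geq0:H_{t}\geq L\}.
\]
By Lemma \ref{lem noise}, this is a positive stopping time, $H_{\mathfrak{t}}\leq L$, and $\PP(\{\mathfrak{t}\geq T\})>\kappa$. With the horizon $\mathfrak{t}(\omega)$, the right side of \eqref{main bound} is at most the deterministic number $C_{T}(1+\lvert a\rvert+L)$. By \eqref{embed}, every $v^{a}$ therefore satisfies \eqref{regularity}. On $\{\mathfrak{t}\geq T\}$ we have $\lVert b(T)\rVert_{1}\leq LT^{1/3}$, so that \eqref{low mode} yields
\[
\lVert v^{a}(T)\rVert_{\dot{H}^{1/2}}\geq\lvert\widehat{f^{a}}(T,k_{\ast})\rvert\geq\tfrac12aT^{2}-LT^{1/3}.
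\]
Since $v^{a}(0)=0$, the solution $v\triangleq v^{a}$ satisfies \eqref{growth} when $a$ is large enough.
\end{proof}

\subsection{Proof of Proposition \ref{prop main}}
Let $\beta\triangleq\frac12\min\{\frac12,\frac32-\gamma\}>0$. Let $M$ be a large integer, to be fixed in Subsection \ref{conclusion}, such that
\begin{equation}\label{M}
M^{1/3}\geq8\quad\text{and}\quad M^{\beta}\geq2,
\end{equation}
and put $\lambda_{n}\triangleq M^{n}$. Fix once and for all a non-negative $\chi\in C_{c}^{\infty}((0,1))$ with integral one. Starting from
\[
f_{0}(t)\triangleq b(t)+a\,t_{+}^{2}\cos x_{1},\qquad t_{+}\triangleq\max\{t,0\},
\]
we define for $n\geq0$ and $t\in\mathbb{R}$
\begin{subequations}\label{scheme}
\begin{align}
q_{n}&\triangleq\Lambda^{-1}\partial_{t}(f_{n}-b)+\Lambda^{\gamma-1}f_{n}+Q(f_{n},f_{n}),\label{error}\\
W_{n+1}(t)&\triangleq\Phi_{\lambda_{n+1}}(q_{n}(t)),\\
w_{n+1}(t)&\triangleq\int_{0}^{1}\chi(r)\,W_{n+1}(t-r/\lambda_{n+1})\,dr,\label{mollify}\\
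f_{n+1}&\triangleq f_{n}+w_{n+1}.
\end{align}
\end{subequations}
Inductively, Lemmas \ref{lem Q}--\ref{lem root} show that $f_{n}-b\in C^{1}(\mathbb{R};A^{1})$, that $q_{n}\in C(\mathbb{R};A^{1/3})$, and that $w_{n+1}$ is smooth in time, with frequencies in $\{\lambda_{n+1}<\lvert k\rvert<4\lambda_{n+1}\}$. All these functions vanish for $t\leq0$. They are adapted if $b$ is, because $\Phi_{\lambda}$ is continuous and \eqref{mollify} uses only the past. With $\mathcal{L}\triangleq\Lambda^{-1}\partial_{t}+\Lambda^{\gamma-1}$, we have
\begin{equation}\label{increment}
q_{n+1}-q_{n}=\mathcal{L}w_{n+1}+Q(f_{n}+f_{n+1},w_{n+1}).
\end{equation}

The definitions \eqref{scheme} do not involve a horizon. We now fix an arbitrary $T>0$ for the purpose of the estimates. The quantity $R\triangleq\lvert f_{0}\rvert_{1}+[f_{0}]_{1}$ is at most $(1+T^{1/3})[b]_{1}+\lvert a\rvert(T^{2}+2T^{5/3})$. By \eqref{bilinear time} and $\gamma-\frac23<1$, we also have $\hn{q_{0}}\leq2\lvert a\rvert(T+T^{2/3})+R+R^{2}$. Hence there is a non-decreasing function $c_{T}\geq1$ of $T$ alone such that
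\begin{equation}\label{base}
N\triangleq c_{T}(1+\lvert a\rvert+[b]_{1})\quad\text{satisfies}\quad\lvert f_{0}\rvert_{1}+[f_{0}]_{1}\leq N,\quad\lvert q_{0}\rvert_{0}\leq\hn{q_{0}}\leq N^{2}.
\end{equation}
We claim that if $M$ is large, depending only on $\gamma$, then for all $n\geq0$
\begin{equation}\label{induction}
\lvert q_{n}\rvert_{0}\leq\delta_{n}^{2},\qquad\text{where}\quad\delta_{n}\triangleq2^{-n}N.
\end{equation}
The case $n=0$ is in \eqref{base}. We assume \eqref{induction} at the levels $0,\dots,n$ and prove it at the level $n+1$. All implicit constants below are absolute. In particular, they do not depend on $M$, $n$, $N$, or $T$.

\subsubsection{Bounds on the perturbations}
Let $1\leq l\leq n+1$. By \eqref{root b} and \eqref{induction}, $\lvert W_{l}\rvert_{1/2}\lesssim\delta_{l}$. The frequencies of $W_{l}$ are comparable to $\lambda_{l}$, and each time derivative of $w_{l}$ can be put on $\chi$ at the cost of a factor $\lambda_{l}$. Using also $[g]_{s}\lesssim\lvert g\rvert_{s}^{2/3}\lvert\partial_{t}g\rvert_{s}^{1/3}$, we obtain
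\begin{equation}\label{w bound}
\lvert\partial_{t}^{\nu}w_{l}\rvert_{s}+\lambda_{l}^{-1/3}[\partial_{t}^{\nu}w_{l}]_{s}\lesssim\lambda_{l}^{\nu+s-1/2}\delta_{l}\qquad\text{for }\nu\in\{0,1\},\ s\in[-1,1].
\end{equation}
Since $\lambda_{l}^{-\beta}\leq M^{-\beta}$, and also $\lambda_{l}^{-\beta}\leq2^{-l}\leq\delta_{l}$ by \eqref{M}, it follows that
\begin{equation}\label{L bound}
\lvert\mathcal{L}w_{l}\rvert_{0}+\lambda_{l}^{-1/3}\hn{\mathcal{L}w_{l}}\lesssim(\lambda_{l}^{-1/2}+\lambda_{l}^{\gamma-3/2})\delta_{l}\lesssim\lambda_{l}^{-2\beta}\delta_{l}\leq M^{-\beta}\delta_{l}^{2}.
\end{equation}

\subsubsection{Bounds on $f_{n}$ and $q_{n}$ in stronger norms}
By \eqref{M}, each of the sequences $\lambda_{l}^{1/2}\delta_{l}$, $\lambda_{l}^{5/6}\delta_{l}$, and $\lambda_{l}^{1/3}\delta_{l}^{2}$ at least doubles at every step, so each partial sum is at most twice its last term. Summing \eqref{w bound} and using \eqref{base}, we get
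\begin{equation}\label{f bound}
\lvert f_{l}\rvert_{1}\lesssim\lambda_{l}^{1/2}\delta_{l},\qquad[f_{l}]_{1}\lesssim\lambda_{l}^{5/6}\delta_{l}\qquad\text{for }0\leq l\leq n.
\end{equation}
For $1\leq l\leq n$, we apply \eqref{bilinear time} and \eqref{w bound}--\eqref{f bound} to \eqref{increment} and find
\[
\hn{q_{l}-q_{l-1}}\lesssim\lambda_{l}^{1/3}\delta_{l}^{2}+\lambda_{l}^{1/2}\delta_{l}\cdot\lambda_{l}^{-1/6}\delta_{l}+\lambda_{l}^{5/6}\delta_{l}\cdot\lambda_{l}^{-1/2}\delta_{l}\lesssim\lambda_{l}^{1/3}\delta_{l}^{2}.
\]
Summing again and using \eqref{base}, we get $\hn{q_{n}}\lesssim\lambda_{n}^{1/3}\delta_{n}^{2}$, that is,
\begin{equation}\label{q bound}
\lambda_{n+1}^{-1/3}\hn{q_{n}}\lesssim M^{-1/3}\delta_{n}^{2}.
\end{equation}

\subsubsection{Bounds on the new error}
Abbreviate $w\triangleq w_{n+1}$ and $W\triangleq W_{n+1}$. By \eqref{increment},
\[
q_{n+1}=\underbrace{q_{n}+Q(W,W)}_{\text{oscillation}}+\underbrace{Q(w-W,w+W)}_{\text{mollification}}+\underbrace{2Q(f_{n},w)}_{\text{transport}}+\underbrace{\mathcal{L}w}_{\text{linear}}.
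\]
For the oscillation error, \eqref{root a}, \eqref{induction}, and \eqref{q bound} give, with an absolute constant $C$,
\[
\lvert q_{n}+Q(W,W)\rvert_{0}\leq\big(\tfrac18+CM^{-1/3}\big)\delta_{n}^{2}.
\]
For the mollification error, \eqref{mollify}, \eqref{root b}, and \eqref{q bound} give
\[
\lvert w-W\rvert_{1/2}\lesssim\big(\lambda_{n+1}^{-1/3}[q_{n}]_{0}\big)^{1/2}\lesssim M^{-1/6}\delta_{n}.
\]
As $\lvert w+W\rvert_{1/2}\lesssim\delta_{n}$, it follows from \eqref{bilinear} that $\lvert Q(w-W,w+W)\rvert_{0}\lesssim M^{-1/6}\delta_{n}^{2}$. For the transport error, \eqref{bilinear}, \eqref{f bound}, and \eqref{w bound} give
\[
\lvert Q(f_{n},w)\rvert_{0}\leq\lvert f_{n}\rvert_{1}\lvert w\rvert_{0}\lesssim\lambda_{n}^{1/2}\lambda_{n+1}^{-1/2}\delta_{n}^{2}=M^{-1/2}\delta_{n}^{2}.
\]
The linear error satisfies $\lvert\mathcal{L}w\rvert_{0}\lesssim M^{-\beta}\delta_{n}^{2}$ by \eqref{L bound}.

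\subsubsection{Concluding the proof of Proposition \ref{prop main}}\label{conclusion}
Adding the four bounds, we find an absolute constant $C_{1}$ such that
\[
\lvert q_{n+1}\rvert_{0}\leq\big(\tfrac18+C_{1}(M^{-1/6}+M^{-\beta})\big)\delta_{n}^{2}.
\]
We fix $M=M(\gamma)$ satisfying \eqref{M} and $C_{1}(M^{-1/6}+M^{-\beta})\leq\frac18$. Then $\lvert q_{n+1}\rvert_{0}\leq\frac14\delta_{n}^{2}=\delta_{n+1}^{2}$. This closes the induction, so \eqref{induction} and \eqref{w bound} hold at all levels and for every horizon.

Choose $\iota\in(0,\frac12-\frac{\gamma}{3})$ with $M^{\iota}<2$. By \eqref{w bound},
\[
\sum_{n\geq1}\big(\lvert w_{n}\rvert_{1/2+\iota}+[w_{n}]_{0}\big)\lesssim\sum_{n\geq1}(M^{\iota}/2)^{n}N\lesssim_{\gamma}N.
\]
Hence $f_{n}$ converges in $C([0,T];A^{1/2+\iota})$, for every $T$, to a limit $f$, which satisfies \eqref{main bound} in view of \eqref{base}. The limit is adapted if $b$ is. No $w_{n}$ contains the frequency $k_{\ast}$, which proves \eqref{low mode}. Finally, we integrate \eqref{error} over $[0,t]$ and let $n\to\infty$. We have $q_{n}\to0$ in $C([0,T];A^{0})$ by \eqref{induction}. In the same space, $Q(f_{n},f_{n})\to Q(f,f)$ by \eqref{bilinear}, and $\Lambda^{\gamma-1}f_{n}\to\Lambda^{\gamma-1}f$ because $\gamma-1<\frac12$. This yields \eqref{scalar}. \qed

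\section{Appendix}
\subsection{Proof of Lemma \ref{lem scalar}}\label{app weak}
We first check that $\mathcal{N}_{\psi}$ is continuous on $\dot{H}_{\sigma}^{1/2}$. In Fourier variables, $\mathcal{N}_{\psi}(v)$ is a sum, over non-zero $k,k',h$ with $k+k'+h=0$, of terms bounded by a constant times $\lvert k\rvert\lvert h\rvert\lvert\hat{v}(k)\rvert\lvert\hat{v}(k')\rvert\lvert\hat{\psi}(h)\rvert$. Indeed, the commutator contributes the factor $\lvert k'+h\rvert-\lvert k'\rvert$, whose modulus is at most $\lvert h\rvert$. Since $\lvert k\rvert\leq2\lvert k'\rvert\lvert h\rvert$, we have $\lvert k\rvert\lvert h\rvert\lesssim\lvert k\rvert^{1/2}\lvert k'\rvert^{1/2}\lvert h\rvert^{3/2}$. By the Cauchy-Schwarz inequality for each fixed $h$, the form $\mathcal{N}_{\psi}$ comes from a bilinear form on $\dot{H}_{\sigma}^{1/2}$ of norm $\lesssim\sum_{h}\lvert h\rvert^{3/2}\lvert\hat{\psi}(h)\rvert$.

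Next, let $f$ be a real mean-zero trigonometric polynomial and $v=\Rp f$. As $v$ and $\psi$ are divergence-free, integration by parts shows that $\mathcal{N}_{\psi}(v)=\langle F,\psi\rangle$, where
\[
F\triangleq(\Lambda v\cdot\nabla)v-(\nabla v)^{T}\cdot\Lambda v=(\Lambda v)^{\bot}(\nabla^{\bot}\cdot v)=\Lambda f\,\nabla f.
\]
Here we used $(\Lambda v)^{\bot}=-\nabla f$ and $\nabla^{\bot}\cdot\Rp=-\Lambda$. Consequently,
\[
\nabla^{\bot}\cdot F=-\nabla^{\bot}f\cdot\nabla\Lambda f=-\Lambda^{2}Q(f,f)=\nabla^{\bot}\cdot\big(\Lambda\Rp Q(f,f)\big).
\]
Every test field is $\nabla^{\bot}$ of a smooth function, and hence
\[
\mathcal{N}_{\psi}(\Rp f)=\langle\Rp Q(f,f),\Lambda\psi\rangle.
\]
By the first paragraph, \eqref{embed}, and \eqref{bilinear}, both sides are continuous on $A^{1/2}$, so this identity holds for all $f\in A^{1/2}$. Now \eqref{scalar} at $t=0$ gives $v(0)=0$. Applying $\Rp$ to \eqref{scalar} and pairing with $\Lambda\psi$ gives $X_{t}^{\psi}(v)=\langle B(t),\psi\rangle$. \qed

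\subsection{Proof of Lemma \ref{lem noise}}
By \eqref{hyp}, $b$ is a Wiener process in $\dot{H}^{2+\sigma}$. Its increments are Gaussian, so \eqref{embed} gives $\EE^{\PP}\lVert b(t)-b(r)\rVert_{1}^{l}\lesssim_{l,G,\sigma}\lvert t-r\rvert^{l/2}$ for all $l\geq1$. We use Kolmogorov's criterion in the following form \cite[Chapter I, Theorem 2.1]{RY99}: if a Banach space valued process $Y$ on a bounded interval satisfies $\EE\lVert Y(t)-Y(r)\rVert^{l}\leq c\lvert t-r\rvert^{1+\epsilon}$, then it has a modification whose $\alpha$-H\"older seminorm has a finite $l$-th moment for every $\alpha<\epsilon/l$. Taking $l>10$ arbitrarily large, we see that the $C^{2/5}([0,T];A^{1})$-seminorm of $b$ has all moments, for every $T$. The same is then true of $H_{T}$.

We set $b\equiv0$ on the null set where these seminorms are not all finite. Since $\frac25>\frac13$, the quotient $\lVert b(t)-b(r)\rVert_{1}/\lvert t-r\rvert^{1/3}$, extended by zero to the diagonal, is continuous in $(r,t)$. Its maximum over $[0,T]^{2}$ is $H_{T}$, which is therefore continuous, non-decreasing, and adapted. \qed

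\end{document}
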